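\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\ee}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\heit}{ht}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Lattice polytopes with sparse $h^*$-polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A lattice polytope whose $h^*$-polynomial has small degree is known to be flat. We prove that flatness already follows from a small number of terms, whatever the degree. There is an absolute constant $c>0$ such that every $d$-dimensional lattice polytope with at most $cd$ nonzero $h^*$-coefficients has lattice width at most two. If there are only $o(d)$ nonzero coefficients, the width is at most two in $(1/2-o(1))d$ independent directions. Neither the width two nor the constant $1/2$ can be improved. For Gorenstein polytopes with a fixed number of terms we also obtain a Cayley decomposition and a volume bound that is polynomial in the degree. This carries the study of binomials by Batyrev and Hofscheier, and of trinomials by Higashitani, Nill and Tsuchiya, over to an arbitrary number of terms.
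\end{abstract}

\maketitle

\section{Introduction}

\subsection{Basic notions and terminology}

Let $P\subset\RR^d$ be a lattice polytope of dimension $d\ge1$. Its \emph{$h^*$-polynomial} $h^*_P(t)=\sum_j h^*_jt^j$ is defined by
\[
\sum_{k\ge0}|kP\cap\ZZ^d|\,t^k=\frac{h^*_P(t)}{(1-t)^{d+1}}.
\]
The coefficients are nonnegative integers, $h^*_0=1$, and their sum is the normalized volume $\vol(P)$. The \emph{degree} $s$ of $P$ is the degree of $h^*_P$, and $(d+1-s)P$ is the first dilate of $P$ with an interior lattice point. See \cite{BR} for these facts. This paper is about the \emph{number of terms}
\[
r(P)=|\{j: h^*_j\ne0\}|\le s+1.
\]

An affine function is \emph{integral} if it maps $\ZZ^d$ to $\ZZ$. The \emph{width} of $P$ is the least length of the image of $P$ under a nonconstant integral affine function. We call $P$ a \emph{Cayley polytope of $m+1$ polytopes} if there are $m$ integral affine functions that together map $P$ onto $\conv(0,e_1,\dots,e_m)$. For $m=1$ this means that $P$ has width one. Two lattice polytopes are \emph{isomorphic} if an affine automorphism of $\ZZ^d$ takes one to the other. Finally, $P$ is \emph{Gorenstein} if $h^*_P$ is palindromic, and it is an \emph{empty simplex} if $h^*_1=0$.

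\subsection{Background}

We would like to know what a simple $h^*$-polynomial says about the shape of a polytope. The known answers depend on the meaning of ``simple''.

\begin{enumerate}
\item \emph{Small degree}: Batyrev and Nill \cite{BN} asked whether $P$ has width one as soon as $d$ is large compared with $s$. Haase, Nill and Payne \cite{HNP} proved this for $d>(s^2+19s-4)/2$, where $s\ge1$. They also showed that the number of Cayley summands is at least $d-O(s^2)$. Hofscheier and Kurylenko \cite{HK} recently obtained width one under the sharp condition $d>2s$, using harmonic analysis. They mention independent work of de Castro.\smallskip

\item \emph{One vanishing coefficient}: By work of Hofscheier, Katth\"an and Nill \cite{HKN}, an early zero in the $h^*$-vector gives a Cayley structure with respect to the lattice spanned by $P\cap\ZZ^d$. This does not bound the width with respect to $\ZZ^d$. Indeed, empty simplices can have width linear in $d$ \cite{Seb}.\smallskip

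\item \emph{Two terms}: White \cite{White} proved that empty tetrahedra have width one. Batyrev and Hofscheier \cite{BH1,BH2} classified all polytopes with $h^*_P(t)=1+at^k$ and $k\ge2$. Up to lattice pyramids, they are Cayley polytopes of $k$ segments or come from simplex codes.\smallskip

\item \emph{More terms}: Higashitani, Nill and Tsuchiya \cite{HNT} completed the classification of Gorenstein polytopes with three terms and observed that they satisfy $\vol(P)\le\frac92s$. Tsuchiya \cite{Tsu2} proved volume bounds for all trinomials, including the one conjectured in \cite{HNT}. There are also classifications for particular polynomials with equally spaced exponents \cite{Tsu1}.
\end{enumerate}

To our knowledge, no bound on the width in terms of $r(P)$ alone has been available for polytopes with an arbitrary number of terms.

\subsection{The structure of polytopes with few terms}

Our main result needs no assumption on the degree, the exponents or the coefficients.

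\begin{Theorem}\label{main}
For every $\eps>0$ there is a $\delta>0$ with the following property. Every $d$-dimensional lattice polytope $P$ with $r(P)\le\delta d$ is isomorphic to a polytope contained in
\[
[-1,1]^m\times\RR^{d-m},\qquad\text{where } m\ge\left(\tfrac12-\eps\right)d.
\]
\end{Theorem}

\begin{Corollary}\label{width}
There is an absolute constant $c>0$ such that the $h^*$-polynomial of every $d$-dimensional lattice polytope of width at least three has more than $cd$ terms.
\end{Corollary}

The linear order is optimal, since $r(P)\le d+1$. The constant $1/2$ is optimal already for binomials, see Example~\ref{half}. In view of (1) and (3), one might hope to replace width two by width one. This is impossible.

\begin{Theorem}\label{sharp}
For infinitely many $d$ there is a $d$-dimensional empty simplex of width two such that $h^*_j=0$ unless $j=0$ or $|j-d/2|=O(d^{2/3}\sqrt{\log d})$.
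\end{Theorem}

For Gorenstein polytopes with a fixed number of terms we do get width one in high dimension, and considerably more.

\begin{Theorem}\label{gor}
For every $r\ge2$ there is a constant $C_r$ such that the following holds for every Gorenstein polytope $P$ of dimension $d$ and degree $s$ with $r(P)=r$.
\begin{itemize}
\item[(a)] $P$ is a Cayley polytope of at least $d/C_r$ polytopes.
\item[(b)] Every vertex of $P$ has lattice distance at most $C_r$ from every facet.
\item[(c)] $\vol(P)\le(2s)^{C_r}$. If $P$ is a simplex, then $\vol(P)\le C_rs^{r-2}$.
\end{itemize}
\end{Theorem}

Without a bound on $r$, the volume of a Gorenstein simplex can be doubly exponential in $s$ \cite{Nill07}. For $r=3$, part (c) has the linear order found in \cite{HNT}.

\subsection{Future work}

Our proof of Theorem~\ref{main} is by contradiction and does not provide a numerical value of $\delta$. Moreover, the number of terms in Theorem~\ref{sharp} is only known to be $o(d)$. We expect that Theorem~\ref{gor}(a) has an analogue for all lattice polytopes, but we have not proved it.

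\begin{Conjecture}
For every $r$, all lattice polytopes with $r(P)\le r$ and sufficiently large dimension have width one.
\end{Conjecture}

\subsection{Organization of the paper}

Section~2 introduces the group of a lattice simplex and reduces our problem to simplices. Theorem~\ref{main} is proved in Section~3, Theorem~\ref{sharp} in Section~4, and Theorem~\ref{gor} in Section~5.

\section{Simplices and their groups}

Throughout, $n=d+1$ and $[n]=\{1,\dots,n\}$. We identify $\RR^d$ with $\RR^d\times\{1\}\subset\RR^n$. We write $\{t\}$ for the fractional part of $t$ and put $\ee(t)=\exp(2\pi\sqrt{-1}\,t)$. Characters take values in $\RR/\ZZ$. On a finite abelian group, $\EE$ and $\PP$ refer to the uniform distribution, and $\widehat f(\xi)=\EE[f\,\ee(-\xi)]$.

\subsection{The group of a lattice simplex}

Let $\Delta$ be a $d$-dimensional lattice simplex. Its vertices $v_1,\dots,v_n$ form a basis of $\RR^n$. Let $\lambda_1,\dots,\lambda_n$ be the dual basis. Each $\lambda_i$ induces a character $\chi_i$ of the finite group
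\[
\Lambda=\ZZ^n/(\ZZ v_1+\dots+\ZZ v_n).
\]
The \emph{height} of $y\in\Lambda$ is the integer $\heit(y)=\sum_{i=1}^n\{\chi_i(y)\}$. The coefficient $h^*_j$ of $\Delta$ is the number of elements of height $j$, so $r(\Delta)$ is the number of values of $\heit$. The characters $\chi_i$ embed $\Lambda$ into $(\RR/\ZZ)^n$, and every finite subgroup on which the coordinates sum to zero arises in this way \cite{BH2}.

For $c\in\ZZ^n$, the affine function with value $c_i$ at $v_i$ is $\sum_ic_i\lambda_i$, and
\begin{equation}\label{rel}
\textstyle\sum_i c_i\lambda_i\text{ is integral}\iff\sum_i c_i\chi_i=0.
\end{equation}

The next lemma is Delsarte's argument for codes with few weights \cite{Del}.

\begin{Lemma}\label{delsarte}
Let $r(\Delta)\le r$ and $L\ge2$. The number of characters $\xi$ of $\Lambda$ with $L\xi=0$ is at most $\sum_{j<r}\binom nj(L-1)^j\le(nL)^{r-1}$.
\end{Lemma}

\begin{proof}
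This number is the order of $H=\{y\in\Lambda:Ly=0\}$. On $H$, the function $\{\chi_i\}$ is a linear combination of the functions $\ee(k\chi_i)$ with $0\le k<L$. Since $\heit$ vanishes only at $0$, the indicator function of $0$ is a polynomial in $\heit$ of degree less than $r$. Every character of $H$ occurs in its Fourier expansion. So every character of $H$ has the form $\sum k_i\chi_i$, with $0\le k_i<L$ and fewer than $r$ nonzero $k_i$.
\end{proof}

\subsection{Reduction to simplices}

We use two known results.

\begin{Theorem}\label{known}
Let $Q$ be a lattice polytope.
\begin{itemize}
\item[(a)] \textup{(Stanley \cite{Sta})} If $Q\subset P$, then $h^*_j(Q)\le h^*_j(P)$ for all $j$.
\item[(b)] \textup{(\cite[Corollary 3.2]{HKN})} If $h^*_k(Q)=0$, then $Q$ has degree less than $k$ with respect to the affine lattice spanned by its lattice points.
\end{itemize}
\end{Theorem}

The following is a version of the weak Cayley decomposition of Nill and Padrol \cite{NP}. We include a proof of the form that we need.

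\begin{Proposition}\label{reduce}
Let $r=r(P)$. There are vertices $v_1,\dots,v_n$ of $P$ spanning a $d$-simplex $\Delta$ with $r(\Delta)\le r$, and a set $I\subset[n]$ with $|I|\le3r-3$, such that the following holds. For each vertex $v$ of $P$ there is at most one $i\notin I$ with $\lambda_i(v)\ne0$, and in that case $0<\lambda_i(v)\le1$.
\end{Proposition}

\begin{proof}
Let $\cC\subset\RR^n$ be the cone over $P$. Consider the faces $F$ of $\cC$ whose relative interior contains a sum of at most $\frac23\dim F$ vertices of $P$. The face $\{0\}$ is one of them. Let $F$ be a maximal one.

If $F\ne\{0\}$, then $Q=F\cap P$ has degree at least $\frac13\dim F$ in the lattice spanned by its lattice points. Since $h^*_k(P)=0$ for some $k\le r$, Theorem~\ref{known} gives $\dim F\le3r-3$.

Let $\bar\cC$ be the image of $\cC$ modulo the span of $F$. It is a pointed cone, and its faces are the images $\bar F'$ of the faces $F'\supset F$. Suppose that $w$ is in the relative interior of $F$ and that $w'\in\cC$ maps to the relative interior of $\bar F'$. Then $w+w'$ is in the relative interior of $F'$. The maximality of $F$ therefore shows:
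\begin{itemize}
\item[$(*)$] for $h\ge1$, a sum of $h$ images of vertices never lies in the relative interior of a face of $\bar\cC$ of dimension at least $3h/2$.
\end{itemize}
Taking $h=1$, we see that every nonzero image of a vertex lies on an extreme ray. On each extreme ray choose the image $g_i$ that is farthest from the origin.

We claim that the $g_i$ are linearly independent. Otherwise take a minimal dependence $\sum_{i\in A}\alpha_ig_i=\sum_{i\in B}\alpha_ig_i$, with positive coefficients, $A\cap B=\emptyset$ and $|A|\le|B|$. The cone is pointed and the rays are extreme, so $|A|\ge2$. The smallest face containing $\sum_{i\in A}g_i$ contains $g_i$ for all $i\in A\cup B$. Its dimension is thus at least $2|A|-1\ge3|A|/2$, contradicting $(*)$.

Now take vertices $v_i$, $i\in I$, that form a basis of the span of $F$, and add one vertex above each $g_i$. These vertices have the required property, and $r(\Delta)\le r$ by Theorem~\ref{known}(a).
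\end{proof}

\section{The width of polytopes with few terms}

\subsection{The main result}

A set $D\subset[n]$ is \emph{dissociated} if a relation $\sum_{i\in D}c_i\chi_i=0$ with $c_i\in\{0,\pm1\}$ forces all $c_i$ to vanish. A \emph{cancelling pair} consists of indices $i\ne j$ with $\chi_i+\chi_j=0$. A \emph{core} of $\Delta$ is what remains of $[n]$ after deleting a maximal family of disjoint cancelling pairs. Theorem~\ref{main} rests on the following statement about $\Lambda$.

\begin{Theorem}\label{core}
For every $\eps>0$ there is a $\delta>0$ such that, whenever $r(\Delta)\le\delta n$, every dissociated subset of a core of $\Delta$ has at most $\eps n$ elements.
\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume $\eps<1/2$. Let $\delta\le\eps/6$ be such that Theorem~\ref{core} holds with $\eps/2$. Take $\Delta$ and $I$ from Proposition~\ref{reduce}, and add an index to $I$ if it is empty. Let $S$ be a core of $\Delta$, and let $D$ be a maximal dissociated subset of $S\setminus I$.

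Let $E$ consist of $S\setminus(I\cup D)$ together with one index from each deleted pair that is disjoint from $I$. Then
\[
|E|\ge\frac{n-|S|}2+|S|-|I|-|D|\ge\left(\tfrac12-\eps\right)n.
\]
For each $i\in E$ there is a relation among the characters, with coefficients in $\{0,\pm1\}$, whose coefficient is $1$ at $i$ and $0$ on $I\cup(E\setminus\{i\})$. For $i\in S$ this follows from the maximality of $D$. Otherwise it is given by the cancelling pair.

By \eqref{rel}, each of these relations defines an integral affine function. It involves no $\lambda_j$ with $j\in I$, so by Proposition~\ref{reduce} it maps $P$ into $[-1,1]$. Together these functions give an affine map $\ZZ^d\to\ZZ^E$. This map sends $v_i$ to $0$ for $i\in I$ and to $e_i$ for $i\in E$. Hence it is surjective and extends to an affine isomorphism $\ZZ^d\to\ZZ^E\times\ZZ^{d-|E|}$.
\end{proof}

\begin{Example}\label{half}
Let $p>3^k$ be prime and let $\Lambda$ be generated by
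\[
\tfrac1p\,(1,-1,3,-3,\dots,3^{k-1},-3^{k-1}).
\]
Then $d=2k-1$ and $h^*_\Delta(t)=1+(p-1)t^k$. Suppose an integral affine function takes the values $c_1,c_1',\dots,c_k,c_k'\in[-1,1]$ at the vertices. By \eqref{rel}, $p$ divides $\sum_i(c_i-c_i')3^{i-1}$. This sum is then zero, so $c_i=c_i'$ for all $i$. Thus $m\le k-1<d/2$ in Theorem~\ref{main}.
\end{Example}

The idea of the proof of Theorem~\ref{core} is as follows. Given a large dissociated set, we construct a subset of $\Lambda$ that is defined by heights and has exponentially small density, but has large probability under a Riesz product. If there are few heights, this probability is an analytic function of subexponential size in the parameter of the Riesz product. Such a function cannot grow that quickly.

\subsection{Preliminary results}

The first lemma collects standard properties of Riesz products, see \cite{Rud}.

\begin{Lemma}\label{riesz}
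Let $D\neq\emptyset$ be dissociated, and put $X_i=\cos2\pi(\chi_i+\theta_i)$ with $\theta_i\in\RR$.
\begin{itemize}
\item[(a)] For $z\in\CC$ with $|z|\le1$, the function $R_z=\prod_{i\in D}(1+zX_i)$ satisfies $\EE R_z=1$ and $|\widehat{R_z}|\le1$.
\item[(b)] For $a_i\in[-1,1]$ and $t>0$ we have $\PP(\sum_{i\in D}a_iX_i\ge t)\le\exp(-t^2/(2|D|))$.
\end{itemize}
\end{Lemma}

\begin{proof}
Expand $\prod_{i\in D}(1+z_iX_i)$ into terms indexed by $c\in\{0,\pm1\}^D$, with frequency $\sum c_i\chi_i$. Only $c=0$ has frequency zero, so the mean is $1$ for all $z_i$. The expansion also shows that $|\widehat{R_z}(\xi)|$ is at most the corresponding coefficient of $\prod(1+\cos2\pi\chi_i)$. This function is nonnegative with mean $1$, which proves (a).

For (b), use $e^{ux}\le\cosh u+x\sinh u$ for $|x|\le1$. It gives
\[
\textstyle\EE\exp(u\sum a_iX_i)\le(\cosh u)^{|D|}\le e^{u^2|D|/2}.
\]
Now apply Markov's inequality with $u=t/|D|$.
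\end{proof}

The next lemma is in the spirit of Pisier's work on Sidon sets \cite{Pis}.

\begin{Lemma}\label{sums}
Let $k\le n$. If every dissociated subset of $T\subset[n]$ has at most $k$ elements, then
\[
\EE\prod_{i\in T}\cos^2\pi\chi_i\ge\binom nk^{-1}\binom{n+k}k^{-1}.
\]
\end{Lemma}

\begin{proof}
The left side is the probability that two independent random subsets of $T$ have the same sum of characters. So it is at least $1/N$, where $N$ is the number of such sums.

Write each of these sums as $\sum_{i\in T}c_i\chi_i$, with $c\in\ZZ_{\ge0}^T$ minimal in the graded lexicographic order. Then $\sum c_i\le n$. The support of $c$ is dissociated. Indeed, a nonzero relation $c'\in\{0,\pm1\}^T$ supported in it would give two more representations $c\pm c'$, one of them smaller than $c$. Counting the possible $c$ gives $N\le\binom nk\binom{n+k}k$.
\end{proof}

The fractional part does not have an absolutely convergent Fourier series. We get around this with the next lemma, whose bound does not depend on $|\Lambda|$. Its proof borrows two ideas from communication complexity: comparing two numbers by binary search, and the blocky matrices of \cite{HHH}.

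\begin{Lemma}\label{saw}
Let $R:\Lambda\to\CC$ satisfy $|R|\le2^n$ and $|\widehat R|\le1$. Let $1\le m\le n$, and let $f$ be a product of at most $m$ functions $\{\xi_j+\theta_j\}$, where the $\xi_j$ are characters and $\theta_j\in\RR$. Then $|\EE[Rf]|\le(12n/m)^m$.
\end{Lemma}

\begin{proof}
Regard functions on $\Lambda$ as functions on the atomless probability space $\Omega=\Lambda\times[0,1]$. We integrate over $\Omega^2$ and write $y,y'$ for the two $\Lambda$-coordinates. Then $\EE[Rf]$ is the integral of $R(y-y')f(y-y')$.

Put $a_j=\{\xi_j+\theta_j\}$ and $b_j=\{\xi_j\}$, and let $U_j\subset\Omega^2$ be the set where $a_j(y)<b_j(y')$. Then
\[
\{\xi_j(y-y')+\theta_j\}=a_j(y)-b_j(y')+\one_{U_j}.
\]
Hence $\EE[Rf]$ is a sum of at most $3^m$ integrals
\[
\int_U R(y-y')\,a(y)\,b(y'),\qquad U=\bigcap_{j\in J}U_j,\quad |J|\le m,\quad |a|,|b|\le1.
\]
It suffices to bound each of them by $(4n/m)^m$.

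Call $B\subset\Omega^2$ \emph{blocky} if it is a finite union of rectangles $Y_t\times Z_t$, where the $Y_t$ are pairwise disjoint and the $Z_t$ are pairwise disjoint. Write $|\cdot|$ for measure. Convolution with $R$ has norm at most $1$ on $L^2$. So the integral over $Y_t\times Z_t$ is at most $\sqrt{|Y_t||Z_t|}$ in absolute value, and these numbers sum to at most $1$. Together with the trivial bound, this gives
\begin{equation}\label{blocky}
\Big|\int_B R(y-y')\,a(y)\,b(y')\Big|\le\min(1,2^n|B|).
\end{equation}

Fix $j$ and a blocky set $B$. For each of its rectangles $Y\times Z$, let $u$ be a median of $a_j$ on $Y$. Split $Y$ into parts $Y',Y''$ of equal measure, with $a_j\le u$ on $Y'$ and $a_j\ge u$ on $Y''$. Split $Z$ into the part $Z'$ where $b_j\le u$ and the part $Z''$ where $b_j>u$. Then $Y'\times Z''$ lies in $U_j$, while $Y''\times Z'$ is disjoint from $U_j$. The rectangles $Y'\times Z''$ form a blocky set. The undecided rectangles $Y'\times Z'$ and $Y''\times Z''$ form a blocky set of measure $|B|/2$, on which we repeat the construction. Up to a null set, $B\cap U_j$ is therefore a disjoint union of blocky sets $B_0,B_1,\dots$ with $|B_\ell|\le2^{-\ell}|B|$.

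Start from $\Omega^2$ and apply this to each $j\in J$ in turn. Up to a null set, $U$ becomes a disjoint union of blocky sets indexed by $\ell\in\ZZ_{\ge0}^J$, of measure at most $2^{-\sum\ell_j}$. Put $\alpha=m/n\le1$. We have $\min(1,x)\le x^\alpha$ and $1-2^{-\alpha}\ge\alpha/2$. By \eqref{blocky}, the integral over $U$ is at most
\[
\sum_\ell 2^{\alpha(n-\sum\ell_j)}=2^m(1-2^{-\alpha})^{-|J|}\le(4n/m)^m
\]
in absolute value.
\end{proof}

The number of terms enters through the following consequence.

\begin{Proposition}\label{level}
Let $r=r(\Delta)$ and $1\le q\le n/r$. Let $A\subset\Lambda$ be a set such that membership of $y$ in $A$ depends only on
\[
\heit(k_1y+x_1),\dots,\heit(k_qy+x_q)
\]
for fixed $k_j\in\ZZ$ and $x_j\in\Lambda$. Then $|\EE[R\one_A]|\le(17n/r)^{2qr}$ for every $R$ as in Lemma~\ref{saw}.
\end{Proposition}

\begin{proof}
Let $V\subset\{0,\dots,d\}$ be the set of heights. For $v\in V$, the indicator function of $\{\heit=v\}$ is
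\[
\prod_{w\in V\setminus\{v\}}\frac{\{\chi_1\}+\dots+\{\chi_n\}-w}{v-w}.
\]
If $j$ elements of $V$ are smaller than $v$, the product of the denominators has absolute value at least $j!\,(r-1-j)!\ge(r-1)!/2^{r-1}$. Expand these $r$ functions as polynomials in the $\{\chi_i\}$. The absolute values of all their coefficients sum to at most
\[
r\,\frac{(4n)^{r-1}}{(r-1)!}\le2^r\frac{(4n)^r}{r!}\le(8en/r)^r.
\]
Thus $\one_A$ is a linear combination of products as in Lemma~\ref{saw}, with $m=qr$, and the absolute values of the coefficients sum to at most $(8en/r)^{qr}$. The claim follows since $8e\cdot12<17^2$.
\end{proof}

Finally, we quote two classical theorems. Let $\mu$ be the M\"obius function, and put $\psi(t)=\frac12(\{t\}-\{-t\})$.

\begin{Theorem}[Davenport \cite{Dav}]\label{davenport}
The series $\sum_{k\ge1}\frac{\mu(k)}k\psi(kt)$ converges to $-\frac1\pi\sin2\pi t$, uniformly on $\RR$.
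\end{Theorem}

\begin{Theorem}[Two-constants theorem, see {\cite[Section 4.3]{Ran}}]\label{two}
For $0<t<z_0<1$ there is an $\omega\in(0,1)$ with the following property. If a polynomial $F$ satisfies $|F|\le M$ on the closed unit disk and $|F|\le M'$ on $[0,t]$, then $|F(z_0)|\le (M')^{\omega}M^{1-\omega}$.
\end{Theorem}

\subsection{Proof of Theorem \ref{core}}

Suppose the theorem is false. Then there are an $\eps\in(0,1)$ and a sequence of simplices with $r=r(\Delta)=o(n)$, each with a core $S$ and a dissociated set $D\subset S$ of size at least $2\eps n$. In particular $n\to\infty$. All asymptotic notation refers to this sequence, and we always assume that $n$ is large.

By Lemma~\ref{delsarte}, only $e^{o(n)}$ characters are annihilated by $2$. Distinct subsets of $D$ have distinct sums, so only $o(n)$ indices $i\in D$ satisfy $2\chi_i=0$. We delete them from $D$. Since $S$ contains no cancelling pair, we now have
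\begin{equation}\label{nopair}
|D|\ge\eps n,\qquad\chi_i+\chi_j\ne0\quad\text{for all } i\in D,\ j\in S.
\end{equation}
Put $z_0=\eps/32$ and $\eta=\eps^2/2048$.

\medskip\noindent
\emph{Step 1: Splitting the core.}
Choose $D_1,D_2,\dots$ successively, where $D_j$ is a dissociated subset of $S\setminus(D_1\cup\dots\cup D_{j-1})$ of maximum size, possibly empty. The sizes do not increase, so $|D_j|\le n/j$. After passing to a subsequence, $|D_j|/n$ converges to some $\delta_j$ for each $j$, and $\sum_j\delta_j\le1$. Let $J$ tend to infinity so slowly that
\begin{equation}\label{slow}
\sum_{j\le J}\Big|\frac{|D_j|}n-\delta_j\Big|\to0.
\end{equation}
Put $T=S\setminus(D_1\cup\dots\cup D_J)$. Every dissociated subset of $T$ has at most $n/J=o(n)$ elements.

\medskip\noindent
\emph{Step 2: A translation that is small on $T$ and large on $D$.}
By Lemma~\ref{sums}, the function $\prod_{i\in T}\cos^2\pi\chi_i$ has mean $2\kappa$ for some $\kappa=e^{-o(n)}$. It takes values in $[0,1]$, so it is at least $\kappa$ with probability at least $\kappa$. By Lemma~\ref{riesz}(b), the event $\sum_{i\in D}\cos2\pi\chi_i\ge|D|/2$ has probability at most $e^{-\eps n/8}<\kappa$.

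Choose $x\in\Lambda$ in the first event and not in the second. Put $\theta_i=\frac12\{\chi_i(x)\}$ and $a_i=\sin2\pi\theta_i\in[0,1]$. Then $\sum_{i\in T}a_i^2\le\log(1/\kappa)=o(n)$ and $\sum_{i\in D}a_i^2\ge|D|/4$. Hence
\begin{equation}\label{ai}
\sum_{i\in T}a_i=o(n),\qquad\sum_{i\in D}a_i\ge\eps n/4.
\end{equation}
Define
\[
\sigma(y)=\sum_{i=1}^n\sin2\pi\chi_i(y),\qquad\tau(y)=\tfrac12\big(\sigma(y+x)-\sigma(y)\big).
\]
Cancelling pairs contribute nothing to $\sigma$. With $X_i=\cos2\pi(\chi_i+\theta_i)$ we therefore have
\[
\tau=\sum_{i\in S}a_iX_i,\qquad\EE\tau=0.
\]

\medskip\noindent
\emph{Step 3: Large values of $\tau$ are exponentially rare.}
Fix $J_0\ge1$ with $\sum_{j>J_0}\delta_j<\eta/4$. By \eqref{slow} and \eqref{ai}, the indices outside $D_1\cup\dots\cup D_{J_0}$ contribute at most $\eta n/2$ to $\tau$. If $\tau\ge\eta n$, then some $D_j$ with $j\le J_0$ contributes at least $\eta n/(2J_0)$. Lemma~\ref{riesz}(b) gives
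\begin{equation}\label{rare}
\PP(\tau\ge\eta n)\le J_0\exp\Big(-\frac{\eta^2n}{8J_0^2}\Big)\le e^{-\gamma n}
\end{equation}
for some $\gamma>0$ that does not depend on $n$.

\medskip\noindent
\emph{Step 4: They are frequent under a Riesz product.}
Let $R_z=\prod_{i\in D}(1+zX_i)$. For $0\le z\le1$ this is a probability density. We treat $z$ as a variable, a device familiar from the theory of Sidon sets (compare \cite{Mela}).

The polynomial $G(z)=\frac1n\EE[R_z\tau]$ vanishes at $0$. By Lemma~\ref{riesz}(a), $|G|\le1$ on the unit disk, so its coefficients have absolute value at most $1$. Let $i\in D$ and $j\in S$. If $\chi_i=\chi_j$, then $\theta_i=\theta_j$. By \eqref{nopair}, $\EE[X_iX_j]$ equals $1/2$ in this case and $0$ otherwise. Thus
\[
G'(0)=\frac1n\sum_{i\in D}\sum_{j\in S}a_j\,\EE[X_iX_j]\ge\frac1{2n}\sum_{i\in D}a_i\ge\frac\eps8.
\]
It follows that $G(z_0)\ge\eps z_0/8-2z_0^2=4\eta$. Since $\tau\le n$, we obtain
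\begin{equation}\label{frequent}
\EE\big[R_{z_0}\one_{\{\tau\ge3\eta n\}}\big]\ge\eta.
\end{equation}

\medskip\noindent
\emph{Step 5: The contradiction.}
By Theorem~\ref{davenport}, there is a $K$ depending only on $\eta$ such that
\[
\sigma_K(y)=-\frac\pi2\sum_{k\le K}\frac{\mu(k)}k\big(\heit(ky)-\heit(-ky)\big)
\]
differs from $\sigma(y)$ by at most $\eta n$ for every $y$. Let
\[
A=\Big\{y\in\Lambda:\tfrac12\big(\sigma_K(y+x)-\sigma_K(y)\big)\ge2\eta n\Big\},\qquad F(z)=\EE[R_z\one_A].
\]
Then $\{\tau\ge3\eta n\}\subset A\subset\{\tau\ge\eta n\}$. With $t=\frac12\min(\gamma,z_0)$, the polynomial $F$ has three properties:
\begin{itemize}
\item $|F(z)|\le(17n/r)^{8Kr}=e^{o(n)}$ for $|z|\le1$, by Proposition~\ref{level} with $q=4K$;
\item $0\le F(z)\le(1+t)^ne^{-\gamma n}\le e^{-\gamma n/2}$ for $0\le z\le t$, by \eqref{rare};
\item $F(z_0)\ge\eta$, by \eqref{frequent}.
\end{itemize}
The numbers $t$ and $z_0$ do not depend on $n$. Theorem~\ref{two} now gives $\eta\le e^{-\omega\gamma n/2+o(n)}$, which is false for large $n$. This proves Theorem~\ref{core}, and with it Theorem~\ref{main}. Corollary~\ref{width} is the case $\eps=1/4$.\qed

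\section{Simplices of width two with few terms}

We prove Theorem~\ref{sharp} by a random construction. Sampling frequencies from a distribution with small sine sums goes back to Bourgain \cite{Bou}.

Let $J$ be a large integer and $N=J^J$. Put $M=2J^3N(2J^2+1)^J$, and choose a prime $p$ with $4M<p\le8M$. Then $\log p=O(J\log J)=O(\log N)$. For $1\le g\le J$ and $1\le j\le J^2$, choose independently
\begin{itemize}
\item $w_g\in\ZZ/p\ZZ$ uniformly, and
\item $b_{gj}\in\{1,\dots,N\}$, where the value $b$ has probability proportional to $1/b$.
\end{itemize}
Let $d=2J^3$. Let $c_1,\dots,c_d\in\ZZ/p\ZZ$ be the residues $b_{gj}+w_g$ and $b_{gj}-w_g$, and put $c_n=-(c_1+\dots+c_d)$. Let $\Delta$ be the simplex whose group is generated by $\frac1p(c_1,\dots,c_n)$.

\subsection{The width}

A nonempty subsum of $c_1,\dots,c_d$ has the form $B+\sum_gk_gw_g$, with integers $1\le B\le2J^3N$ and $|k_g|\le J^2$. There are $M$ such expressions, and each vanishes modulo $p$ with probability at most $1/p$. So with probability greater than $3/4$, none of them vanishes.

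In this case, taking complements shows that no nonempty proper subsum of $c_1,\dots,c_n$ vanishes. In particular all $c_i$ are nonzero, and by \eqref{rel} the width of $\Delta$ is at least two.

\subsection{The heights}

Let $Z=\frac1p\ZZ/\ZZ$ and fix a nonzero $t\in Z$. The elements $u_g=w_gt$ are independent and uniform in $Z$. If all $c_i$ are nonzero, the height of $(c_1t,\dots,c_nt)$ is $n/2+Y_t+\psi(c_nt)$, where
\[
Y_t=\sum_{g,j}\big(\psi(u_g+b_{gj}t)-\psi(u_g-b_{gj}t)\big).
\]
For $u\in Z$ put $\Psi(u)=\EE_b[\psi(u+bt)-\psi(u-bt)]$, with $b$ distributed like $b_{gj}$. Given the $u_g$, the sum $Y_t$ has $J^3$ independent terms in $[-1,1]$. By Hoeffding's inequality, except with probability $1/(4p)$,
\begin{equation}\label{hoeff}
\Big|Y_t-J^2\sum_g\Psi(u_g)\Big|\le\sqrt{2J^3\log(8p)}=O\big(J^2\sqrt{\log J}\big).
\end{equation}

On $Z$ we have $\widehat\psi(0)=0$, and $|\widehat\psi(k)|=\frac1{2p}|\cot(\pi k/p)|\le\frac1{2\pi|k|}$ for $0<|k|<p/2$. Moreover,
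\[
|\widehat\Psi(k)|=2\,|\widehat\psi(k)|\,|\EE_b\sin2\pi kbt|.
\]
The sums $\sum_{b\le N}\sin(b\theta)/b$ are bounded uniformly in $N$ and $\theta$. Hence $|\widehat\Psi(k)|\le\beta/|k|$ for some $\beta=O(1/\log N)$ independent of $t$.

For an integer $q\ge2$ with conjugate exponent $q'$, the Hausdorff--Young inequality gives
\[
\|\Psi\|_q\le\beta\,(2\zeta(q'))^{1/q'}\le\beta\,(2q)^{1/q'}\le2q\beta.
\]
It also gives $\|\Psi\|_1\le\|\Psi\|_2\le2\beta$. Since $q^q/q!\le e^q$ and $4e<11$, the exponential series shows that $\EE\exp(|\Psi|/(11\beta))\le2$. By Markov's inequality, except with probability $1/(4p)$,
\begin{equation}\label{markov}
\sum_g|\Psi(u_g)|\le11\beta\log(2^{J+2}p)=O(1).
\end{equation}

With probability greater than $1/2$, both \eqref{hoeff} and \eqref{markov} hold for all $t\ne0$. So there is a choice for which $\Delta$ has width at least two and all nonzero heights are $d/2+O(d^{2/3}\sqrt{\log d})$. For large $J$ this simplex is empty, and its width is exactly two by Corollary~\ref{width}. This proves Theorem~\ref{sharp}.\qed

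\section{Gorenstein polytopes with few terms}

Let $P$ be as in Theorem~\ref{gor}, and let $\cC$ be the cone over $P$. In this section, \emph{bounded} means bounded in terms of $r$. Since $P$ is Gorenstein, there is a point $u\in\ZZ^n$ at which every primitive inner facet normal of $\cC$ takes the value $1$ \cite[Chapter 6]{BG}.

Take $\Delta$ and $I$ from Proposition~\ref{reduce}. If $P$ is a simplex, take $\Delta=P$ and $I=\emptyset$. Let $m_i$ be the order of $\chi_i$. For $i\notin I$, the function $\ell_i=m_i\lambda_i$ is a primitive inner facet normal of $\cC$. Hence $\lambda_i(u)=1/m_i$.

\subsection{Bounding the orders}

The following lemma plays the role of the fact, proved in \cite{HNT} for trinomials, that the element of largest height has order $2$, $3$, $4$ or $6$.

\begin{Lemma}\label{orders}
There is a bounded $L\ge2$ such that $m_i$ divides $L$ for all but a bounded number of indices $i\notin I$. If $I=\emptyset$, there are no exceptions.
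\end{Lemma}

\begin{proof}
For $j\in\ZZ$ put $\varphi(j)=\sum_{i\notin I}\{j/m_i\}$. This number lies between $\heit(ju)-|I|$ and $\heit(ju)$. So $\lfloor\varphi\rfloor$ takes at most $\rho=3r^2$ values. For $L\ge2$ let $U(L)=\{i\notin I:m_i\nmid L\}$. The integer $|U(L)|=\varphi(L)+\varphi(-L)$ takes at most $2\rho^2$ values.

Start with $L=2$. As long as some $i\in U(L)$ has $m_i\le\rho L$, replace $L$ by $m_iL\le\rho L^2$. Each step decreases $|U(L)|$, so there are at most $2\rho^2$ steps, and the final $L$ is bounded.

Suppose that the final set $U=U(L)$ is nonempty. Then $\varphi(jL)=j\varphi(L)$ for $0\le j\le\rho$. These $\rho+1$ numbers cannot have distinct integer parts, so $0<\varphi(L)<1$. If $I=\emptyset$ this is impossible, because $\varphi$ is then integer-valued.

In general, $\varphi((j+1)L)\le\varphi(jL)+\varphi(L)$. Thus $\lfloor\varphi(jL)\rfloor$ starts at $0$ and increases by at most one at each step. For $i\in U$, the mean of $\{jL/m_i\}$ over a period is at least $1/4$. So $\varphi(jL)\ge|U|/4$ for some $j\ge0$, and $\lfloor\varphi\rfloor$ takes all values from $0$ to $\lfloor|U|/4\rfloor$. Therefore $|U|<4\rho$.
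\end{proof}

\subsection{Proof of Theorem \ref{gor}}

By Lemma~\ref{orders}, we can choose a proper subset $E$ of $[n]$, disjoint from $I$, such that $n-|E|$ is bounded and $L\chi_i=0$ for $i\in E$. By Lemma~\ref{delsarte}, these characters generate a group $\Gamma$ of order at most $(nL)^{r-1}$.

\medskip\noindent
(a) After increasing $C_r$, we may assume that $n$ is large and $|E|\ge3n/4$. Let $E'\subset E$ have at least $n/2$ elements. Then $\binom{|E'|}r>r!\,L^r|\Gamma|$. So more than $r!\,L^r$ of the $r$-element subsets of $E'$ have the same sum of characters. By the sunflower lemma \cite{ER}, there are $L$ of them whose pairwise intersections all coincide. Removing the common intersection leaves $L$ disjoint nonempty sets with equal sums. Their union $W$ satisfies $|W|\le rL$ and $\sum_{i\in W}\chi_i=0$.

Repeating this, we find $m\ge n/(4rL)$ disjoint sets $W\subset E$ of this kind. The functions $\sum_{i\in W}\lambda_i$ are integral by \eqref{rel}. By Proposition~\ref{reduce}, they map $P$ onto $\conv(0,e_1,\dots,e_m)$.

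\medskip\noindent
(b) Let $h$ be the last coordinate of $u$. Let $\Pi$ be the polytope of all nonnegative vectors $(\alpha_v)$, indexed by the vertices of $P$, with
\[
\sum_v\alpha_v=h,\qquad\sum_v\alpha_v\,\ell_i(v)=1\quad(i\in E).
\]
Each $v$ has $\ell_i(v)\ne0$ for at most one $i\in E$, and then $\ell_i(v)\in\{1,\dots,L\}$. A vertex of $\Pi$ has at most $|E|+1$ nonzero entries, and each $i\in E$ accounts for at least one. So all but at most two of these entries have the form $1/\ell_i(v)$. The remaining ones solve a nonsingular integer system whose determinant is at most $L$ in absolute value and whose right side lies in $\frac1{L!}\ZZ$. Hence all vertices of $\Pi$ have entries in $\frac1q\ZZ$, where $q=(L!)^2$.

Let $K$ be the image of $\Pi$ under $\alpha\mapsto\sum_v\alpha_vv$. It is a section of $\cC$ through $u$, of bounded dimension $k=d-|E|$, with vertices in $\frac1q\ZZ^n$. If $w$ is a lattice point in the relative interior of $K$, then $w$ is interior to $\cC$. Thus $w-u$ lies in $\cC$ and has last coordinate zero, so $w=u$.

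By Lagarias and Ziegler \cite{LZ}, there are up to isomorphism only finitely many $k$-dimensional polytopes with vertices in $\frac1q\ZZ^k$ and exactly one interior lattice point. So there is a $\kappa\in(0,1)$, depending only on $r$, such that $u-\kappa w\in(1-\kappa)K\subset\cC$ for all $w\in K$.

Let $v$ be a vertex of $P$. Since $u$ is interior to $\cC$, some point of $\Pi$ has $\alpha_v>0$. Hence some vertex of $\Pi$ has $\alpha_v\ge1/q$, and so $u-(\kappa/q)v\in\cC$. Every primitive inner facet normal of $\cC$ is therefore at most $q/\kappa$ at $v$.

\medskip\noindent
(c) A Gorenstein polytope with $d\ge3s$ is a lattice pyramid \cite{Nill24}, and passing to its base does not change the $h^*$-polynomial. For the first bound we may thus assume $n\le3s$.

The map $(\lambda_i)_{i\in E}$ sends $P$ onto a simplex whose normalized volume in the image lattice is $|\Gamma|$. Its fibers have dimension at most $k$. Choose $k$ primitive facet normals whose restrictions to the kernel are linearly independent. By (b), they show that each fiber has Euclidean volume at most $(q/\kappa)^k$ with respect to the lattice in the kernel. Consequently,
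\[
\vol(P)\le\frac{d!}{(d-k)!}\,(q/\kappa)^k\,|\Gamma|\le(nq/\kappa)^k(nL)^{r-1}\le(2s)^{C_r}.
\]

Now let $P$ be a simplex, so that every $m_i$ divides $L$. Since $s\ge\heit(-u)=\sum_i(1-1/m_i)$, at most $2s$ of the $\chi_i$ are nonzero. Hence $\heit$ has at most $2sL$ nonzero Fourier coefficients. Let $f=\prod_j(\heit-j)$, where $j$ runs through the $r-2$ heights other than $0$ and $s$. Then $f$ has at most $(2sL)^{r-2}$ nonzero Fourier coefficients. As $h^*_0=h^*_s=1$, its support consists of exactly two points. The uncertainty inequality $|\operatorname{supp}f|\,|\operatorname{supp}\widehat f\,|\ge|\Lambda|$ gives
\[
\vol(P)=|\Lambda|\le2(2sL)^{r-2}.
\]
All three parts of Theorem~\ref{gor} are now proved.\qed

\end{document}
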